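\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rmJ}{\mathrm{J}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sym}{\mathrm{sym}}
\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title[Decomposing Jacobi forms of affine weight]{A closed formula for the decomposition\\ of Jacobi forms of affine weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

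\begin{document}

\begin{abstract}
We give a short proof of the theorem of Feldmann and Raum that decomposes Jacobi forms of symmetric power weight and arbitrary cogenus into scalar-valued ones. We write down the isomorphism as a unipotent differential operator with constant coefficients. Its covariance comes down to one operator identity, which follows from the Leibniz rule. Nearly holomorphic functions and holomorphic projections are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier--Jacobi coefficients of a scalar-valued Siegel modular form of genus~$1+h$ are Jacobi forms on~$\HH \times \CC^h$. Their theory is due to Eichler and Zagier~\cite{EZ} when the cogenus~$h$ equals~$1$; see Ziegler~\cite{Ziegler} for general~$h$. Siegel modular forms of weight~$\det^k \otimes \sym^s$ lead instead to Jacobi forms of \emph{affine weight}~$(k,s)$. These take values in the space~$V_s$ of homogeneous complex polynomials of degree~$s$ in~$X, Y_1, \ldots, Y_h$, and their transformation law mixes the coefficients of the monomials~$X^\ell Y^\nu$. We write~$\rmJ_{(k,s),m}(\Gamma)$ for the space of such forms of index~$m$, and~$\rmJ_{k,m}(\Gamma)$ if~$s = 0$ (see Definition~\ref{def:jacobi_form}).

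Ibukiyama and Kyomura~\cite{IK} discovered that for~$h = 1$ the mixing can be undone by holomorphic differential operators. Feldmann and Raum~\cite[Theorem~1]{FR} extended this to every cogenus. The purpose of this paper is to give a simpler proof of their result, which reads as follows. The proof is completed in Section~\ref{sec:decomposition}.

\begin{theorem}\label{thm:decomposition}
Let~$k > h/2$ be an integer, let~$s \in \NN_0$, and let~$m \in \Sym_h(\QQ)$ be half-integral and invertible. For every subgroup~$\Gamma \subseteq \Jac_{1,h}(\ZZ)$ of finite index we have
\begin{gather*}
  \rmJ_{(k,s),m}(\Gamma)
\cong
  \bigoplus_{\ell = 0}^{s} \rmJ_{k+\ell,m}(\Gamma)^{\oplus \binom{s-\ell+h-1}{h-1}} .
\end{gather*}
In both directions, the isomorphism is a covariant differential operator with constant coefficients.
\end{theorem}

\begin{remark}
The bound on~$k$ serves only to keep certain denominators from vanishing. The same proof works whenever~$h/2 - k \notin \{0, 1, \ldots, s-2\}$, in particular for all~$k$ if~$h$ is odd; see Remark~\ref{rm:range}.
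\end{remark}

The proof in~\cite{FR} passes to nearly holomorphic functions, where Frobenius reciprocity splits the filtration of~$V_s$ by powers of~$X$. To return to holomorphic functions, it establishes a structure theorem for nearly holomorphic ones by means of raising and lowering operators, and then combines a diagram chase with two inductions on~$s$.

We need none of these steps. We assemble scalar-valued forms~$f_{\ell,\nu}$ of weights~$k + \ell$ into~$\sum f_{\ell,\nu} X^\ell Y^\nu$ and apply the operator
\begin{gather*}
  U = \exp(P)\, \sum_{j \ge 0} \frac{(-QL)^j}{j!}\, \bigl( W (W+1) \cdots (W+j-1) \bigr)^{-1} ,
\end{gather*}
where~$L$ is the heat operator and~$P$, $Q$, $W$ are the elementary operators in~\eqref{eq:PQLW}. Since~$U$ is unipotent, it is invertible. Since it has constant coefficients, it respects Fourier expansions and commutes with translations. The translations and a single one-parameter subgroup generate the Jacobi group, so only one infinitesimal identity remains to be checked (Lemma~\ref{la:criterion}). The two factors of~$U$ each account for half of it (Lemma~\ref{la:identities}). We bypass the structure theorem of~\cite{FR} and do not reprove it.

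The ingredients of~$U$ have classical models. Working with holomorphic operators throughout is the approach of~\cite{IK}. The sum over~$j$ is patterned on the series of Cohen~\cite{Cohen} and Kuznetsov~\cite{Kuznetsov}, and the use of the heat operator as a substitute for~$\partial_\tau$ goes back to~\cite[\S3]{EZ} and Choie~\cite{Choie}. The factor~$\exp(P)$ is suggested by the familiar separation of the Heisenberg algebra from~$\mathfrak{sl}_2$ for invertible index~\cite{BS,CR}. A related splitting problem, for pseudodifferential operators in cogenus~$1$, was recently solved by Raum and Shepler~\cite{RS} with a Casimir operator. Our proof does not depend on results from these works.

\section{Preliminaries}

This section contains the definitions, for which we follow~\cite{FR}. We fix~$h \in \NN$, $k \in \ZZ$, $s \in \NN_0$, and an invertible symmetric~$h \times h$ matrix~$m$ that is half-integral, meaning that~$2m$ is integral with even diagonal. Vectors are columns, a prime denotes the transpose, and~$e(x) = \exp(2 \pi i\, \mathrm{tr}(x))$.

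\subsection{The Jacobi group}

For~$R = \ZZ$ or~$\RR$, the group~$\Jac_{1,h}(R)$ is formed by the symplectic matrices
\begin{gather*}
  g
=
  \bigl( \begin{psmatrix} a & b \\ c & d \end{psmatrix}, \lambda, \mu, \kappa \bigr)
=
  \begin{pmatrix}
  a       & 0 & b   & \tilde\mu'      \\
  \lambda & 1 & \mu & \kappa          \\
  c       & 0 & d   & -\tilde\lambda' \\
  0       & 0 & 0   & 1
  \end{pmatrix} ,
\qquad
  \begin{aligned}
  \tilde\lambda &= d \lambda - c \mu , \\
  \tilde\mu &= a \mu - b \lambda ,
  \end{aligned}
\end{gather*}
where~$\begin{psmatrix} a & b \\ c & d \end{psmatrix} \in \SL_2(R)$, $\lambda, \mu \in R^h$, and~$\kappa - \lambda \mu' \in R^{h \times h}$ is symmetric. Its action on~$\HH_{1,h} = \HH \times \CC^h$ is
\begin{gather*}
  g \langle \tau, z \rangle
=
  \Bigl( \frac{a \tau + b}{c \tau + d},\, \frac{z + \lambda \tau + \mu}{c \tau + d} \Bigr) .
\end{gather*}
We call the elements~$\bigl( \begin{psmatrix} 1 & b \\ 0 & 1 \end{psmatrix}, 0, \mu, \kappa \bigr)$ \emph{translations}, and for~$t \in \RR$ we put~$g_t = \bigl( \begin{psmatrix} 1 & 0 \\ -t & 1 \end{psmatrix}, 0, 0, 0 \bigr)$.

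The translations and the~$g_t$ generate~$\Jac_{1,h}(\RR)$. Indeed, the upper and lower unipotent matrices generate~$\SL_2(\RR)$, the element~$(1,\lambda,0,0)$ is conjugate to the translation~$(1,0,\lambda,0)$ under~$\begin{psmatrix} 0 & -1 \\ 1 & 0 \end{psmatrix}$, and
\begin{gather*}
  (\gamma, \lambda, \mu, \kappa)
=
  (\gamma, 0, 0, 0)\, (1, \lambda, 0, 0)\, (1, 0, \mu, \kappa - \lambda \mu') .
\end{gather*}

\subsection{Jacobi forms}

We write a smooth function~$\phi \colon \HH_{1,h} \to V_s$ as~$\phi(\tau, z; X, Y)$ with~$Y = (Y_1, \ldots, Y_h)'$. The slash action of weight~$(k,s)$ and index~$m$ is the right action
\begin{gather}\label{eq:slash}
  (\phi | g)(\tau, z; X, Y)
=
  \frac{\epsilon(g, \tau, z)}{(c \tau + d)^{k}}\;
  \phi \Bigl( g \langle \tau, z \rangle;\,
  \frac{X}{c \tau + d},\, Y - \frac{c z - \tilde\lambda}{c \tau + d}\, X \Bigr) ,
\end{gather}
where, with~$w = z + \lambda \tau + \mu$,
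\begin{gather*}
  \epsilon(g, \tau, z)
=
  e \Bigl( - \frac{c\, w' m w}{c \tau + d} + \lambda' m (z + w) \Bigr)\, e(m \kappa) .
\end{gather*}
This is the action~$|_{(k,s),m}$ of~\cite{FR}, written out. For~$s = 0$ it is the classical action~$|_{k,m}$ on scalar-valued functions.

\begin{definition}\label{def:jacobi_form}
For~$\Gamma \subseteq \Jac_{1,h}(\ZZ)$ of finite index, $\rmJ_{(k,s),m}(\Gamma)$ is the space of holomorphic functions~$\phi \colon \HH_{1,h} \to V_s$ such that
\begin{enumerate}
\item[(i)] $\phi | g = \phi$ for every~$g \in \Gamma$, and
\item[(ii)] the Fourier expansion~$\phi = \sum_{n,r} c(n,r)\, e(n \tau + r' z)$ is supported on pairs~$(n,r)$ for which~$\begin{psmatrix} n & r'/2 \\ r/2 & m \end{psmatrix}$ is positive semi-definite.
\end{enumerate}
We abbreviate~$\rmJ_{(k,0),m}(\Gamma)$ to~$\rmJ_{k,m}(\Gamma)$.
\end{definition}

The direct sum in Theorem~\ref{thm:decomposition} is also a space of~$V_s$-valued functions. To see this, define a second action on such functions coefficient by coefficient:
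\begin{gather}\label{eq:diagonal_slash}
  \Bigl( \sum_{\ell + |\nu| = s} f_{\ell,\nu}\, X^\ell Y^\nu \Bigr) \Big\|\, g
=
  \sum_{\ell + |\nu| = s} \bigl( f_{\ell,\nu} |_{k+\ell,m}\, g \bigr)\, X^\ell Y^\nu ,
\end{gather}
where~$\nu \in \NN_0^h$ and~$|\nu| = \nu_1 + \cdots + \nu_h$. Equivalently, $\phi \| g$ is given by~\eqref{eq:slash} with the last argument of~$\phi$ replaced by~$Y$. For each~$\ell$ there are~$\binom{s-\ell+h-1}{h-1}$ exponents~$\nu$. Hence the direct sum in Theorem~\ref{thm:decomposition} is the space obtained from Definition~\ref{def:jacobi_form} on replacing~$|$ by~$\|$.

\section{Differential operators}

In this section we construct an operator that intertwines the two actions. All operators act on smooth functions~$\HH_{1,h} \to V_s$, and~$[A,B] = AB - BA$. The symbols~$\partial_\tau$, $\partial_{\bar\tau}$, $\partial_X$ and the vectors~$\partial_z$, $\partial_{\bar z}$, $\partial_Y$ denote the usual derivatives, without normalizing factors. We set
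\begin{gather*}
  M = 4 \pi i\, m
\qquad\text{and}\qquad
  \xi = X \partial_Y .
\end{gather*}
The entries of~$\xi$ are commuting endomorphisms of~$V_s$ that raise the degree in~$X$ by one.

\subsection{A criterion for covariance}

A differential operator~$D$ is \emph{covariant} from~$\|$ to~$|$ if
\begin{gather}\label{eq:covariance}
  D(\phi \| g) = (D \phi) | g
\end{gather}
for all smooth~$\phi$ and all~$g \in \Jac_{1,h}(\RR)$. For~$g = g_t$, formula~\eqref{eq:slash} reads
\begin{gather*}
  \phi | g_t
=
  u^{-k} \exp \Bigl( \frac{t\, z' M z}{2 u} \Bigr)\,
  \phi \Bigl( \frac{\tau}{u}, \frac{z}{u};\, \frac{X}{u},\, Y + \frac{t z}{u} X \Bigr) ,
\qquad
  u = 1 - t \tau .
\end{gather*}
Therefore the derivatives of~$\phi \| g_t$ and~$\phi | g_t$ at~$t = 0$ are~$F \phi$ and~$(F + z' \xi) \phi$, respectively, where
\begin{gather}\label{eq:F}
  F
=
  \tau^2 \partial_\tau + \tau \bigl( z' \partial_z + X \partial_X + k \bigr) + \tfrac{1}{2} z' M z
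  + \bigl( \bar\tau^2 \partial_{\bar\tau} + \bar\tau\, \bar z' \partial_{\bar z} \bigr) .
\end{gather}
The antiholomorphic part of~$F$ contributes to none of the commutators below.

\begin{lemma}\label{la:criterion}
If~$D \in \End(V_s)[\partial_\tau, \partial_z]$ satisfies~$D F = (F + z' \xi) D$, then~$D$ is covariant from~$\|$ to~$|$.
\end{lemma}

\begin{proof}
It suffices to check~\eqref{eq:covariance} on generators. Under either action, a translation sends~$\phi$ to~$e(m \kappa)\, \phi(\tau + b, z + \mu; X, Y)$. This map commutes with~$D$, whose coefficients are constant. Since~$g_t$ is a one-parameter group, the chain rule gives
\begin{gather*}
  \frac{d}{dt} \Bigl( \bigl( D (\phi \| g_t) \bigr) \big| g_{-t} \Bigr)
=
  \Bigl( \bigl( D F - (F + z' \xi) D \bigr) (\phi \| g_t) \Bigr) \Big| g_{-t}
=
  0 .
\end{gather*}
Thus~$(D (\phi \| g_t)) | g_{-t} = D \phi$ for all~$t$, which is~\eqref{eq:covariance} for~$g_t$.
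\end{proof}

\subsection{Two operator identities}

Consider the operators
\begin{gather}\label{eq:PQLW}
\begin{aligned}
  P &= \xi' M^{-1} \partial_z ,
&\qquad
  L &= \partial_\tau - \tfrac{1}{2} \partial_z' M^{-1} \partial_z ,
\\
  Q &= \tfrac{1}{2} \xi' M^{-1} \xi ,
&
  W &= X \partial_X + k - \tfrac{h}{2} .
\end{aligned}
\end{gather}
The operators~$P$, $Q$, $L$ commute with one another, and~$W$ commutes with~$L$ and~$F$. Since~$P$ and~$Q$ raise the degree in~$X$ by one and two, they are nilpotent, and~$W Q = Q (W + 2)$.

Assume that~$k > h/2$. Then~$W$ multiplies~$X^\ell Y^\nu$ by the positive number~$\ell + k - h/2$. Hence~$(W)_j = W (W+1) \cdots (W + j - 1)$, with~$(W)_0 = 1$, is invertible in~$\End(V_s)$, and we can form the finite sum
\begin{gather}\label{eq:S}
  S = \sum_{j \ge 0} \frac{(-QL)^j}{j!}\, (W)_j^{-1} .
\end{gather}

\begin{lemma}\label{la:identities}
We have
\begin{gather*}
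  \exp(P)\, (F - Q) = (F + z' \xi)\, \exp(P)
\qquad\text{and}\qquad
  S F = (F - Q)\, S .
\end{gather*}
\end{lemma}

\begin{proof}
From~\eqref{eq:F} we read off
\begin{gather*}
  [\xi, F] = - \tau \xi ,
\qquad
  [\partial_z, F] = \tau \partial_z + M z ,
\\
  [\partial_\tau, F] = 2 \tau \partial_\tau + z' \partial_z + X \partial_X + k .
\end{gather*}
By the Leibniz rule, $[P, F] = -\tau P + \tau P + z' \xi = z' \xi$. Further, $[P, z' \xi] = 2 Q$ and~$[P, Q] = 0$. The expansion in iterated commutators therefore stops after three terms:
\begin{gather*}
  \exp(P)\, F \exp(-P)
=
  F + [P, F] + \tfrac{1}{2} [P, [P, F]]
=
  F + z' \xi + Q .
\end{gather*}
As~$Q$ commutes with~$P$, this is the first identity.

The Leibniz rule also gives~$[Q, F] = -2 \tau Q$ and
\begin{gather*}
  [L, F]
=
  [\partial_\tau, F] - \bigl( \tau\, \partial_z' M^{-1} \partial_z + z' \partial_z + \tfrac{h}{2} \bigr)
=
  2 \tau L + W .
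\end{gather*}
Hence~$[QL, F] = Q W$. For~$j \ge 1$, the relation~$W (QL)^p = (QL)^p (W + 2p)$ then yields
\begin{gather*}
  [(QL)^j, F]
=
  \sum_{p = 0}^{j-1} (QL)^{j-1-p}\, Q W\, (QL)^p
=
  j\, Q\, (QL)^{j-1} (W + j - 1) .
\end{gather*}
Since~$W$ commutes with~$F$, we conclude that
\begin{gather*}
  [S, F]
=
  - Q \sum_{j \ge 1} \frac{(-QL)^{j-1}}{(j-1)!}\, (W)_{j-1}^{-1}
=
  - Q S ,
\end{gather*}
which is the second identity.
\end{proof}

\begin{remark}\label{rm:range}
On functions that are homogeneous of degree~$\ell$ in~$X$, we have~$Q^j = 0$ for~$\ell + 2j > s$. If we omit these terms from~\eqref{eq:S}, the remaining denominators involve only the factors~$k - h/2 + p$ with~$0 \le p \le s - 2$. As~$F$ preserves the degree in~$X$, the calculation of~$[S,F]$ applies to the truncated sum for each~$\ell$; the top term, lost when shifting~$j$, is annihilated by~$Q$. So the assumption~$k > h/2$, here and in the next section, can be relaxed to~$h/2 - k \notin \{0, 1, \ldots, s-2\}$.
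\end{remark}

\section{Decomposition of Jacobi forms of affine weight}\label{sec:decomposition}

We now show that the isomorphism in Theorem~\ref{thm:decomposition}, from right to left, is given by
\begin{gather*}
  U = \exp(P)\, S \in \End(V_s)[\partial_\tau, \partial_z] .
\end{gather*}

\begin{example}
For~$h = 1$, $s = 2$, and a scalar-valued function~$f$, we have
\begin{gather*}
  U(f Y^2)
=
  f\, Y^2 + \frac{2\, \partial_z f}{M}\, X Y
  + \Bigl( \frac{\partial_z^2 f}{M^2} - \frac{L f}{(k - \frac{1}{2}) M} \Bigr) X^2 ,
\\
  U(f X Y) = f\, X Y + \frac{\partial_z f}{M}\, X^2 ,
\qquad
  U(f X^2) = f\, X^2 .
\end{gather*}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Lemma~\ref{la:identities} gives
\begin{gather*}
  U F = \exp(P)\, (F - Q)\, S = (F + z' \xi)\, U ,
\end{gather*}
so~$U$ is covariant from~$\|$ to~$|$ by Lemma~\ref{la:criterion}. Every term of~$1 - U$ raises the degree in~$X$. Thus~$(1 - U)^{s+1} = 0$, and~$U$ has the inverse
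\begin{gather*}
  U^{-1} = \sum_{j = 0}^{s} (1 - U)^j \in \End(V_s)[\partial_\tau, \partial_z] ,
\end{gather*}
which is then covariant from~$|$ to~$\|$. Both operators preserve holomorphy. Hence~$U$ maps the holomorphic functions that are $\Gamma$-invariant under~$\|$ bijectively onto those that are $\Gamma$-invariant under~$|$.

Finally, an operator in~$\End(V_s)[\partial_\tau, \partial_z]$ acts on the Fourier expansion of a holomorphic function term by term, applying an endomorphism of~$V_s$ to each coefficient~$c(n,r)$. So both~$U$ and~$U^{-1}$ preserve condition~(ii) of Definition~\ref{def:jacobi_form}. In view of the description of the direct sum following~\eqref{eq:diagonal_slash}, they restrict to mutually inverse isomorphisms between that sum and~$\rmJ_{(k,s),m}(\Gamma)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BS}
R.~Berndt and R.~Schmidt, \emph{Elements of the representation theory of the Jacobi group}, Progr. Math., vol.~163, Birkh\"auser, 1998.

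\bibitem{Choie}
Y.~Choie, \emph{Jacobi forms and the heat operator}, Math. Z. \textbf{225} (1997), 95--101.

\bibitem{Cohen}
H.~Cohen, \emph{Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. \textbf{217} (1975), 271--285.

\bibitem{CR}
C.~Conley and M.~Westerholt-Raum, \emph{Harmonic Maa\ss--Jacobi forms of degree~$1$ with higher rank indices}, Int. J. Number Theory \textbf{12} (2016), 1871--1897.

\bibitem{EZ}
M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progr. Math., vol.~55, Birkh\"auser, 1985.

\bibitem{FR}
J.~Feldmann and M.~Raum, \emph{Jacobi forms of affine weight in higher cogenus and nearly holomorphic functions}, arXiv:2512.01926, 2025.

\bibitem{IK}
T.~Ibukiyama and R.~Kyomura, \emph{A generalization of vector valued Jacobi forms}, Osaka J. Math. \textbf{48} (2011), 783--808.

\bibitem{Kuznetsov}
N.~V. Kuznetsov, \emph{A new class of identities for the Fourier coefficients of modular forms} (Russian), Acta Arith. \textbf{27} (1975), 505--519.

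\bibitem{RS}
M.~Raum and A.~V. Shepler, \emph{Pseudodifferential Jacobi forms and geometric Rankin--Cohen brackets}, arXiv:2606.30409, 2026.

\bibitem{Ziegler}
C.~Ziegler, \emph{Jacobi forms of higher degree}, Abh. Math. Sem. Univ. Hamburg \textbf{59} (1989), 191--224.

\end{thebibliography}

\end{document}
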